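\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\Grid}{\mathcal{G}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\av}{av}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Sharp quasi-isometric distortion growth]{Sharp quasi-isometric distortion growth for exponential metrics, with no homotopy assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute, up to a uniform multiplicative constant, the quasi-isometric distortion growth between any two spaces $\T^n\times\R$ with metrics $dt^2+\sum e^{2\mu_it}dx_i^2$, and between their universal covers. This removes both the homotopy assumption and the restriction on the exponents from a theorem of Shchur. For spaces of different dimensions we show that the growth is either linear or $O(\sqrt R)$, and we give an exact criterion. For Heintze groups $\R^n\rtimes\R$ of the same dimension we show that it is bounded, logarithmic or linear.
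\end{abstract}

\keywords{Quasi-isometries, distortion growth, Heintze groups, regular maps}
\subjclass[2020]{51F30, 20F65, 53C23}

\maketitle

\section{Introduction}

How much must a ball of radius $R$ be distorted in order to fit into another space? We follow the conventions of V.~Shchur \cite{Shchur}. For $\lambda\ge1$ and $c\ge0$, a map $F$ is a \emph{$(\lambda,c)$-quasi-isometric embedding} if
$$\frac1\lambda\big(d(p,q)-c\big)\le d(F(p),F(q))\le\lambda\,d(p,q)+c.$$
For pointed spaces $X$ and $Y$, the \emph{distortion growth} $D_G(X,Y)(R)$ is the infimum of $\lambda+c$ over all such embeddings of the $R$-ball of $X$ into $Y$ which respect base points. The constant map gives $D_G\le 2R+1$.

For $0<\mu_1\le\dots\le\mu_n$, let $X_\mu$ be $\R^n\times\R$ with the metric $dt^2+\sum e^{2\mu_it}dx_i^2$, and let $Z_\mu=X_\mu/\Z^n$. The base point is the origin. The target will have exponents $0<\nu_1\le\dots\le\nu_m$, and we put
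$$M_k=\mu_1+\dots+\mu_k,\qquad N_l=\nu_1+\dots+\nu_l,\qquad M_0=N_0=0.$$

\subsection{Known bounds}

The main theorem of \cite{Shchur} concerns the case $n=m$ and embeddings of the $R$-ball of $Z_\mu$ into $Z_\nu$ \emph{which are homotopy equivalences}. It states that
$$\lambda+c\ge\min\left\{G_1\left(\frac{M_n}{\mu_n}-\frac{N_n}{\nu_n}\right)R-G_2,\ \frac R8\right\}.$$
This gives information in at most one of the two directions, and none when the two ratios agree. It does not apply to $X_\mu$. The upper bound in \cite{Shchur} has order $\max|\mu_i-\nu_i|R$.

Other results concern maps defined on the whole space. Xie \cite{Xie} classified the negatively curved groups $\R^n\rtimes\R$ up to quasi-isometry, see also \cite{Carrasco}. Pallier \cite{Pallier} proved that $X_\mu$ and $X_\nu$ are sublinearly bi-Lipschitz equivalent only if $\mu$ and $\nu$ are proportional. These theorems deal with almost surjective maps with a fixed multiplicative constant, and they use homeomorphisms of ideal boundaries. In our problem $\lambda$ may be almost as large as $R$, and there is no such homeomorphism. For regular maps in the sense of \cite{BST}, the work of Hume and Mackay \cite{HM} on Poincar\'e profiles, which continues \cite{HMT}, gives the necessary condition $M_n/\mu_1\le N_m/\nu_1$. Neither of the ratios $M_n/\mu_n$ and $M_n/\mu_1$ distinguishes $(1,2,4,5)$ from $(1,3,3,5)$.

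\subsection{Main results}

Our first theorem gives matching bounds for all pairs of exponents and all embeddings.

\begin{theorem}\label{main}
Let $n=m$, let all $\mu_i,\nu_i$ lie in $[b,a]$, where $b>0$, and put
$$\Delta=\max_i\left|\frac{\mu_i}{M_n}-\frac{\nu_i}{N_n}\right|.$$
There is $C=C(n,a,b)$ such that for all $R>0$,
$$C^{-1}(1+\Delta R)\le D_G(Z_\mu,Z_\nu)(R)\le C(1+\Delta R).$$
The same bounds hold for $D_G(X_\mu,X_\nu)$.
\end{theorem}

Once the homotopy assumption is gone, the two dimensions need not agree. Call a number $s>0$ \emph{admissible} if
\begin{equation}\label{adm}
\sum_{i:\ \mu_i\le\tau}\mu_i\ \le\sum_{j:\ s\nu_j\le\tau}s\nu_j\qquad\text{for every }\tau>0.
\end{equation}

\begin{theorem}\label{alldim}
Let $n,m\ge1$ be arbitrary. If no number is admissible, then $D_G(Z_\mu,Z_\nu)(R)\asymp R$ as $R\to\infty$. Otherwise $D_G(Z_\mu,Z_\nu)(R)=O(\sqrt R)$. The same holds for $D_G(X_\mu,X_\nu)$.
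\end{theorem}

The proof also gives an obstruction to global maps. It contains the inequality $M_n/\mu_1\le N_m/\nu_1$, as one sees by taking $\tau=\mu_1$ and $\tau\to\infty$ in \eqref{adm}.

\begin{corollary}\label{regular}
If there is a regular map $X_\mu\to X_\nu$, for instance a coarse embedding, then some number is admissible. If moreover $n=m$, then $\mu$ and $\nu$ are proportional.
\end{corollary}

Finally we allow Jordan blocks. For a real matrix $A$ with positive eigenvalues, let $X_A$ be $\R^n\times\R$ with the metric $dt^2+|e^{tA}dx|^2$.

\begin{theorem}\label{types}
Let $A,B$ be real $n\times n$ matrices with positive eigenvalues. As $R\to\infty$,
$$D_G(X_A,X_B)(R)\asymp\begin{cases}
1&\text{if $A$ is conjugate to a multiple of $B$,}\\
R&\text{if the ordered lists of eigenvalues are not proportional,}\\
\log R&\text{in the remaining case.}
\end{cases}$$
\end{theorem}

This is a quantitative form of Xie's classification. The new part is the lower bounds. The logarithmic upper bound goes back to Cornulier \cite{Cornulier} and, for a $2\times2$ block, to \cite{Shchur}, where its sharpness was left open. None of our lower bounds uses the condition on base points.

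\subsection{Proof}

We restrict the embedding to a truncated cone over a cube and consider the horizontal component $\phi$ of its values on the top face. A comparison of volumes shows that $\phi$ is H\"older on average. By a one-dimensional Poincar\'e inequality, some coordinates of $\phi$ are then nearly constant in some directions, so leaves of a linear foliation go near leaves of another one. For quasisymmetric homeomorphisms this is the classical length--volume argument, see \cite{Pansu,Xie,Pallier}.

We add two steps. First, we compare volumes again inside the leaves and show that this improves the H\"older exponent in \emph{all} directions (Proposition \ref{propagation}). When this is iterated, either we reach an admissible number, or $\phi$ is nearly constant. The second outcome is not yet a contradiction, because a small part of the cone may account for the whole size of its image. It is excluded by applying the conclusion to a two-dimensional grid of subcones and using the connectedness of the grid (Proposition \ref{collapse}).

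For the bound $O(\sqrt R)$ we construct $\phi$ as a random series, and then pull apart the points which have close images.

\section{Basic definitions}\label{basic}

Let $A$ and $B$ be real matrices with eigenvalues $\mu_1,\dots,\mu_n$ and $\nu_1,\dots,\nu_m$. We write $Z_A$, $Z_B$ for quotients of $X_A$, $X_B$ by lattices of horizontal translations. The \emph{diagonal case} is that of $X_\mu,Z_\mu,X_\nu,Z_\nu$. The last coordinate is called the \emph{height}, $\BB$ is the closed Euclidean unit ball, and $Q=[0,1]^n$.

Conjugating a matrix changes the space by a bi-Lipschitz map. So does replacing $B$ by $sB$, through $(y,t)\mapsto(y,st)$. Using Jordan forms with small off-diagonal entries, we may assume that
$$A=\diag(\mu)+A',\qquad B=\diag(\nu)+B',$$
where $A',B'$ are nilpotent and commute with the diagonal parts, and that for some $0<b\le a$,
\begin{equation}\label{ab}
e^{bt}|x|\le|e^{tA}x|\le e^{at}|x|,\qquad e^{bt}|y|\le|e^{tB}y|\le e^{at}|y|\qquad(t\ge0).
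\end{equation}
The matrices $e^{tA'}$ and $e^{tB'}$ are polynomials in $t$.

The letters $C$ (large) and $\kappa$ (small) denote positive constants which may change from line to line. They depend only on the two spaces. In the diagonal case they depend only on $n,m,a,b$, except in Lemma \ref{iteration}(1) and its consequences.

The maps $(x,t)\mapsto(x_0+e^{-hA}x,t+h)$ form a transitive group of isometries of $X_A$. Only these isometries, and those of $X_B$ of the same form, will be used. Integrating \eqref{ab} along a path gives
\begin{equation}\label{near}
d((x,t),(x',t'))\le r\quad\Longrightarrow\quad|t-t'|\le r,\quad|e^{tA}(x-x')|\le re^{ar}.
\end{equation}
Travelling horizontally at height $h$ gives
\begin{equation}\label{path}
d((x,t),(x',t'))\le|t-h|+|t'-h|+|e^{hA}(x-x')|.
\end{equation}
It follows that an $r$-ball is covered by $e^{C(r+1)}$ unit balls. By \eqref{near}, a non-trivial lattice translation moves a point of height $t\ge0$ by at least $\kappa t-C$. Hence, with other constants, the projection $X_A\to Z_A$ is isometric on the ball of radius $\kappa t-C$ about such a point. All this applies to $B$ as well.

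\begin{definition}
The \emph{cone} with apex $(y,h)\in X_B$ is
$$\Cone(y,h)=\{(y',h'):\ h'\ge h,\ |e^{hB}(y'-y)|\le1\}.$$
\end{definition}

Cones decrease as $h$ increases. Given $y$ and a non-empty bounded set, there is a largest $h$ for which $\Cone(y,h)$ contains the set.

\begin{definition}
Let $\Omega_R=Q\times[0,R]\subset X_A$ and $L\ge1$. A Borel map $f:\Omega_R\to X_B$ is \emph{$L$-tame} if
\begin{itemize}
\item[(T1)] $d(f(p),f(q))\le L$ whenever $d(p,q)\le1$;
\item[(T2)] the preimage of each unit ball is covered by at most $e^L$ unit balls;
\item[(T3)] $|t-t'|\le e^L\big(1+d(f(x,t),f(x,t'))\big)$ for all $x,t,t'$.
\end{itemize}
It is \emph{normalised} if its image lies in $\Cone(0,0)$. A map defined on all of $X_A$ is \emph{regular} if it satisfies (T1) and (T2) for some $L$.
\end{definition}

When $L$ is given, $K$ denotes any quantity of the form $e^{CL}$.

\begin{lemma}\label{equaldim}
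If $n=m$ and $s$ is admissible, then $\mu=s\nu$.
\end{lemma}

\begin{proof}
The two sides of \eqref{adm} have integrals $n$ and $m$ against $d\tau/\tau^2$. So these step functions agree almost everywhere and have the same jumps.
\end{proof}

\section{General discussion}

\subsection{Radial maps}

The upper bounds in equal dimensions come from the identity map, as in \cite{Shchur}.

\begin{lemma}\label{radial}
Let $n=m$. Suppose that $e^{tB}e^{-tA}$ and its inverse have norm at most $e^{bH}$ for $|t|\le2R$. Then the identity $X_A\to X_B$ changes distances in the $R$-ball by at most $2H$. The same holds for the quotients by a common lattice.
\end{lemma}

\begin{proof}
Take a path between two points of the ball, of length $r\le2R$ for one of the metrics. It stays in $\{|t|\le2R\}$. Lower it by $H$. By \eqref{ab}, the new path has length at most $r$ for the other metric, and we reconnect its ends at cost $2H$. Thus $d_B\le d_A+2H$, and $d_A\le d_B+2H$ if $d_B\le2R$. If $d_B>2R$, the last inequality is obvious.
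\end{proof}

\subsection{Lifting to the universal covering space}

Let $n\ge2$ and $T\ge C$. Put $J=\lfloor e^{bT/2}\rfloor$ and consider the grid $\Grid_T=\{1,\dots,J\}^2\times\{0\}^{n-2}$. With $x_*$ the centre of $Q$, define isometries
$$\sigma_v(x,t)=\big(x_*+e^{-TA}(x+v/2),\ t+T\big),\qquad v\in\Grid_T.$$
By \eqref{ab}, $\sigma_v(\Omega_R)\subset\Omega_{R+T}$. By \eqref{near},
\begin{equation}\label{overlap}
\text{a unit ball meets at most $C$ of the sets }\sigma_v(\Omega_R).
\end{equation}

\begin{lemma}\label{lifting}
Let $n\ge2$. Suppose that the $R$-ball of $X_A$ or $Z_A$ has a $(\lambda,c)$-quasi-isometric embedding $F$ into $X_B$ or $Z_B$, and that $R\ge C(\lambda+c)$. Then there is a $C(\lambda+c)$-tame map $\Omega_{\kappa R}\to X_B$.
\end{lemma}

\begin{proof}
Put $\ell=\lambda+c$. Precompose $F$ with a Borel map onto a finite subset of the ball which moves points by at most $1$. Then $F$ is Borel, with constants $(\lambda,c+2\lambda)$. The diameter of $\Omega_{2r}$ is at most $4r+\sqrt n$. So for $r=\kappa R$ the ball contains an isometric copy of $\Omega_{2r}$, based at height $R/2$. We restrict $F$ to it. Preimages of unit balls have diameter at most $4\ell$, and (T1)--(T3) hold with $L=C\ell$. This settles the case of the target $X_B$.

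Let the target be $Z_B$. Choose $C_0$ so that $X_B\to Z_B$ is isometric on $10\ell$-balls centred at heights at least $C_0\ell$. The image of $F$ has diameter at most $C\ell R$, so its part below height $C_0\ell$ is covered by $e^{C\ell}R$ unit balls. By (T2) and \eqref{overlap}, the preimage of this part meets at most $e^{C\ell}R$ of the sets $\sigma_v(\Omega_r)$, $v\in\Grid_r$. As $R\ge C\ell$, it misses one of them. We replace $F$ by the corresponding map $F\circ\sigma_v$ on $\Omega_r$.

For each relatively open $U\subset\Omega_r$ of diameter at most $1$, the set $F(U)$ lifts isometrically to $X_B$, uniquely up to the lattice. Two of the resulting local lifts of $F$ which agree at one point agree on their common domain. So their germs form a covering space of $\Omega_r$. Since $\Omega_r$ is simply connected, they glue to a Borel lift $f$. Lifting does not decrease distances, so (T2) and (T3) persist. By \eqref{near}, two points of $\Omega_r$ at distance at most $1$ are joined by a straight segment of length at most $C$. Subdividing it gives (T1).
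\end{proof}

\subsection{Leaving a cone}

The next lemma says that the image of a tame map can leave a cone only by passing near its apex. It is a variant of the anti-Morse lemma of \cite{Morse}. For $0\le t\le R$ put $I_t=\{t,R\}\cup(\Z\cap[t,R])$.

\begin{lemma}\label{exit}
Let $f$ be $L$-tame on $\Omega_R$, and let $P$ be $\Omega_R$ or a set $\{x\}\times I_t$. Then $f(P)$ has a point within $CL$ of $(y,h)$ in each of the following cases.
\begin{enumerate}
\item $f(P)$ meets $\Cone(y,h+1)$ and is not contained in $\Cone(y,h)$.
\item $h$ is the largest number such that $f(P)\subset\Cone(y,h)$, and $f(P)$ has a point $(y',h')$ with $|e^{hB}(y'-y)|\le e^{-2a}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $(y,h)=(0,0)$. Any two points of $P$ are joined in $P$ by a chain with steps at most $1$, made of at most two vertical runs through consecutive integer heights and at most $C$ other points. Take such a chain whose image starts in $\Cone(0,1)$, and stop it when the image first leaves $\Cone(0,0)$. Denote the image by $(y_k,h_k)$, $0\le k\le r$, and put $H=\min_{k<r}h_k$. By \eqref{path} it is enough to show that $H\le CL$.

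Assume $H>L$. Then $h_r>0$, so $|y_r|>1$, while $|y_0|\le e^{-b}$. By (T1) and \eqref{near}, $|y_{k+1}-y_k|\le Ke^{-bh_k}$. Points of $\Cone(0,0)$ of height at most $u$ are within $2u+2$ of each other. By (T3), there are therefore at most $K(u+1)$ indices $k<r$ with $h_k\le u$. Hence
$$1-e^{-b}\le K\sum_{u\in\Z,\ u\ge H}(u+1)e^{-bu}\le Ke^{-bH/2},$$
and $H\le CL$.

(2) If $h'\le h+2$, the point $(y',h')$ will do. Otherwise it lies in $\Cone(y,h+2)$, and we apply (1) to $(y,h+1)$.
\end{proof}

\section{Comparison of volumes and Poincar\'e inequalities}

In this section $f:\Omega_R\to X_B$ is a normalised $L$-tame map.

\subsection{The boundary map}

Let $\phi(x)\in\BB$ be the horizontal component of $f(x,R)$. We call $\phi$ the \emph{boundary map} of $f$. For $0\le t\le R$, let $g_t(x)$ be the largest $h$ such that
$$f(\{x\}\times I_t)\subset\Cone(\phi(x),h).$$
This is a Borel function on $Q$, and $g_t\ge-1/b$ because $f$ is normalised.

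\begin{lemma}\label{two}
\begin{enumerate}
\item If $|e^{tA}(x-x')|\le1$ and $h\le\min\{g_t(x),g_t(x')\}$, then $|e^{hB}(\phi(x)-\phi(x'))|\le K$.
\item For every $(y,h)$, the set $\{x:\ h\le g_t(x)\le h+1,\ \phi(x)\in y+e^{-hB}\BB\}$ is covered by $K$ translates of $e^{-tA}\BB$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The points $f(x,t)\in\Cone(\phi(x),h)$ and $f(x',t)\in\Cone(\phi(x'),h)$ are at distance at most $L$. Apply \eqref{near} and the triangle inequality.

(2) Let $x$ be in the set. By Lemma \ref{exit}(2), there is $u\ge t$ such that $f(x,u)$ is within $CL$ of $(\phi(x),g_t(x))$, hence within $CL$ of $(y,h)$. By (T2), all these points $(x,u)$ lie in $K$ unit balls. Two of them in the same ball satisfy $|e^{tA}(x-x')|\le C$, by \eqref{near}.
\end{proof}

In equal dimensions we shall need an estimate with no loss depending on $R$.

\begin{lemma}\label{holder}
Let $n=m\ge2$ and $M_n=N_n$. If $0\le t\le R$ and $|e^{tA}z|\le1$, then
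$$\int_{Q\cap(Q-z)}\big|e^{tB}(\phi(x+z)-\phi(x))\big|\,dx\le K.$$
\end{lemma}

\begin{proof}
For an integer $p\ge-1/b-1$, the ellipsoid $e^{pB}\BB$ has volume at most $Ce^{pN_n}$ and contains $\kappa\BB$. So $\BB$ is covered by $Ce^{pN_n}$ translates of $e^{-pB}\BB$. By Lemma \ref{two}(2),
$$|\{p\le g_t<p+1\}|\le Ke^{-(t-p)N_n}.$$
Therefore $w=\max\{1,e^{(N_n-b/2)(t-g_t)}\}$ has integral at most $K$. Since $\nu_n\le N_n-b$, we have $\|e^{uB}\|\le Ce^{(N_n-b/2)u}$ for $u\ge0$, while $\|e^{uB}\|\le1$ for $u\le0$. By Lemma \ref{two}(1), the integrand is at most $K(w(x)+w(x+z))$.
\end{proof}

\subsection{Poincar\'e inequality in a fixed direction}

Let $\av_i$ denote averaging over the variable $x_i\in[0,1]$, and put
$$E_{ij}=\|\phi_j-\av_i\phi_j\|_{L^1(Q)},\qquad\omega_j(z)=\int_{Q\cap(Q-z)}|\phi_j(x+z)-\phi_j(x)|\,dx.$$
We have $E_{ij}\le2\int_0^1\omega_j(ue_i)\,du$, and $\omega_j(z)\le r\,\omega_j(z/r)$ for every integer $r\ge1$. Hence
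\begin{equation}\label{poincare}
E_{ij}\le\frac4\varepsilon\sup_{0\le u\le\varepsilon}\omega_j(ue_i)\qquad(0<\varepsilon\le1).
\end{equation}
The operators $\av_i$ have norm $1$ on $L^1$, so
\begin{equation}\label{tensor}
\|\phi_j-\av_1\cdots\av_k\phi_j\|_{L^1(Q)}\le E_{1j}+\dots+E_{kj}.
\end{equation}

\begin{definition}
Let $1\le k\le n$ and $0\le l\le m$. The pair $(k,l)$ is \emph{$S$-flat} for $f$ if $E_{ij}\le e^{-S}$ for all $i\le k$ and $j>l$.
\end{definition}

Thus $\phi$ sends a typical leaf parallel to $\R^k$ mostly near a leaf parallel to $\R^l$. The pair $(n,m)$ is $S$-flat for every $S$. Flatness of $(n,0)$ means that $\phi$ is nearly constant.

\subsection{Comparison of volumes in a leaf}

Put
$$s_*=\frac{2a}b,\qquad\theta=\min\Big\{1,\frac1{2as_*}\Big\},\qquad s(k,l)=\min\Big\{s_*,\frac{M_k}{N_l}\Big\},$$
with $s(k,0)=s_*$.

\begin{proposition}\label{propagation}
Let $(k,l)$ be $S$-flat, with $2\le S\le R$, and let $s=s(k,l)$. Then for all $i\le n$ and $j\le m$,
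$$E_{ij}\le KS^Ce^{-\theta S(s\nu_j-\mu_i)}.$$
\end{proposition}

\begin{proof}
We write $K'$ for any quantity of the form $KS^C$. Put $t=\theta S$ and $q=M_k/s$. Then $q\ge N_l$, $\kappa\le q\le C$, and
\begin{equation}\label{small}
e^{-S/2}\le e^{-s\nu_jt}\qquad\text{for all }j.
\end{equation}
Write $x=(x',x'')$ with $x'\in[0,1]^k$. For $j>l$, let $\psi_j(x'')$ be the mean of $\phi_j(\cdot,x'')$. Let
$$G=\{x\in Q:\ |\phi_j(x)-\psi_j(x'')|\le e^{-S/2}\text{ for all }j>l\}.$$
By \eqref{tensor}, $\|\phi_j-\psi_j\|_1\le ne^{-S}$, so $|Q\setminus G|\le Ce^{-S/2}$. Finally put $\gamma=\min\{g_t,st\}$.

\emph{Step 1.} We claim that for every $x''$ and every $r\ge0$,
\begin{equation}\label{leaf}
\big|\{x':\ (x',x'')\in G,\ \gamma(x',x'')<st-r\}\big|\le K'e^{-qr}.
\end{equation}
Fix $x''$ and an integer $p\in[-1/b-1,st]$. By \eqref{small}, the values of $\phi$ on the part of this leaf which is in $G$ lie in $Ce^{pN_l}$ boxes with sides $e^{-\nu_jp}$. Each box is covered by $CS^C$ translates of $e^{-pB}\BB$. A translate of $e^{-tA}\BB$ lies in a box with sides $CS^Ce^{-\mu_it}$, so it meets the leaf in measure at most $CS^Ce^{-M_kt}$. By Lemma \ref{two}(2), the points of $G$ in the leaf with $p\le g_t<p+1$ have measure at most
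$$K'e^{pN_l-M_kt}\le K'e^{-q(st-p)}.$$
Summing over $p<st-r$ gives \eqref{leaf}.

\emph{Step 2.} Fix $i$. Take $\varepsilon=e^{-\mu_it}/(CS^C)$, so that $|e^{tA}z|\le1$ for all $z=ue_i$, $0\le u\le\varepsilon$. By \eqref{poincare}, it is enough to prove that for these $z$,
\begin{equation}\label{goal}
\omega_j(z)\le K'e^{-s\nu_jt}.
\end{equation}
Since $|\gamma|\le CS$, Lemma \ref{two}(1) gives
\begin{equation}\label{pointwise}
|\phi_j(x+z)-\phi_j(x)|\le K'\big(e^{-\nu_j\gamma(x)}+e^{-\nu_j\gamma(x+z)}\big).
\end{equation}
As $|\phi|\le1$, sets of measure $Ce^{-S/2}$ can be ignored in \eqref{goal}, by \eqref{small}.

\emph{1st case: $j\le l$.} Here $\nu_j\le N_l\le q$. By \eqref{leaf},
$$\int_Ge^{-\nu_j\gamma}\le e^{-s\nu_jt}\Big(1+\sum_{0\le r\le CS}e^{\nu_j(r+1)}K'e^{-qr}\Big)\le K'e^{-s\nu_jt}.$$
So \eqref{goal} follows from \eqref{pointwise}.

\emph{2nd case: $j>l$.} We may replace $\phi_j$ by $\psi_j$ in \eqref{goal}, at cost $2ne^{-S}$. If $i\le k$, the difference then vanishes. Let $i>k$, so that $z$ moves only $x''$. Call a leaf good if its intersection with $G$ has measure at least $9/10$. The other leaves have total measure at most $Ce^{-S/2}$. Choose $r$ so that the right-hand side of \eqref{leaf} is $1/10$. Then $e^{\nu_jr}\le K'$, because $q\ge\kappa$.

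In a good leaf, the points of $G$ with $\gamma\ge st-r$ have measure at least $8/10$. So if the leaves over $x''$ and $x''+z$ are both good, the same $x'$ gives such a point in both. Applying \eqref{pointwise} at this $x'$, we get
$$|\psi_j(x''+z)-\psi_j(x'')|\le2e^{-S/2}+K'e^{-\nu_j(st-r)}\le K'e^{-s\nu_jt}.$$
This proves \eqref{goal}.
\end{proof}

\subsection{Iteration}

Define $\varepsilon_0>0$ by $(1+\varepsilon_0)^2=1+b/(na)$. Then $1+\varepsilon_0\le s_*$ and
\begin{equation}\label{eps}
(1+\varepsilon_0)^2M_{k-1}\le M_k\qquad(1\le k\le n).
\end{equation}

\begin{lemma}\label{iteration}
Let $(k,l)$ be $S$-flat, with $CL\le S\le R$. Then $(n,0)$ is $\kappa S$-flat in each of the following cases.
\begin{enumerate}
\item No $s\ge s(k,l)$ is admissible. Here $C,\kappa$ depend on $A$ and $B$.
\item We are in the diagonal case, $n=m$, $M_n=N_n$ and $s(k,l)\ge1+\varepsilon_0$. Here $C,\kappa$ depend only on $n,a,b$.
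\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=s(k,l)$ and $0<\eta\le\min\{1,a\}$. Suppose that a pair $(k',l')$ satisfies
\begin{equation}\label{gap}
s\nu_j\ge\mu_i+\eta\qquad\text{for all }i\le k',\ j>l'.
\end{equation}
By Proposition \ref{propagation}, it is $\theta\eta S/2$-flat as soon as $S/L$ exceeds a constant which depends also on $\eta$. If $s=s_*$, then \eqref{gap} holds for $(n,0)$. If $s<s_*$, we shall find a pair satisfying \eqref{gap} with $M_{k'}>sN_{l'}$, so that $s(k',l')>s$. We then repeat the argument with this pair. There are $n(m+1)$ pairs, so the process ends after at most that many steps.

(1) Take $\eta$ smaller than every positive number of the form $s(k,l)\nu_j-\mu_i$, for all choices of the four indices. Let $\tau$ violate \eqref{adm}. Put $k'=\#\{i:\mu_i\le\tau\}\ge1$ and $l'=\#\{j:s\nu_j\le\tau\}$. Then $M_{k'}>sN_{l'}$, and \eqref{gap} holds since $s\nu_j>\tau\ge\mu_i$.

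(2) Take $\eta=\min\{1,b\varepsilon_0\}$. Since $M_n=N_n$, we have $\nu_i\ge\mu_i$ for some $i$. So there is a least index $k'$ with $s\nu_{k'}\ge(1+\varepsilon_0)\mu_{k'}$. Put $l'=k'-1$. Then \eqref{gap} holds. By minimality and \eqref{eps}, $sN_{l'}\le(1+\varepsilon_0)M_{k'-1}<M_{k'}$.
\end{proof}

\section{Lower bound on distortion growth}

\subsection{Statement}

\begin{theorem}\label{tame}
Let $n\ge2$ and $R\ge2$, and suppose that there is an $L$-tame map $\Omega_{2R}\to X_B$.
\begin{enumerate}
\item If no number is admissible, then $L\ge\kappa R$, with $\kappa=\kappa(A,B)$.
\item In the diagonal case with $n=m$ and $M_n=N_n$, we have $L\ge\kappa\Delta R$, with $\kappa=\kappa(n,a,b)$.
\end{enumerate}
\end{theorem}

One ingredient is still missing: the boundary maps of subcones cannot all be nearly constant.

\subsection{Connectedness}

\begin{proposition}\label{collapse}
Let $n\ge2$ and $S\le R$, and let $f:\Omega_{2R}\to X_B$ be $L$-tame. Suppose that $(n,0)$ is $S$-flat for every normalised $L$-tame map on $\Omega_R$. Then $S\le CL$.
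\end{proposition}

\begin{proof}
We may assume that $S$ is large and that $f(0,0)=(0,0)$. Put $T=\min\{1,1/(2b)\}S$. The grid $\Grid_T$ has $J^2\le e^{S/2}$ points. For $v\in\Grid_T$, the map $f_v=f\circ\sigma_v$ is $L$-tame on $\Omega_R$. By (T2) and \eqref{overlap},
\begin{equation}\label{few}
\text{a ball of radius $CL$ meets at most $K$ of the sets }f_v(\Omega_R).
\end{equation}
Let $\phi_v$ be the horizontal component of $f_v(\cdot,R)$, let $y_v=\int_Q\phi_v$, and let $h_v$ be the largest $h$ such that $f_v(\Omega_R)\subset\Cone(y_v,h)$. The isometry taking $(y_v,h_v)$ to $(0,0)$ normalises $f_v$. So the hypothesis and \eqref{tensor} give
\begin{equation}\label{const}
\int_Q|e^{h_vB}(\phi_v-y_v)|\le nm\,e^{-S}.
\end{equation}
In particular, by Lemma \ref{exit}(2), $f_v(\Omega_R)$ has a point within $CL$ of $(y_v,h_v)$.

\emph{Step 1. If $U\subset\Grid_T$ is connected and $h_v\ge h$ on $U$, then at most $K$ points of $U$ have $h_v<h+1$.}

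Let $v$ and $w=v+e_i$ be neighbours in $U$. Then $\phi_w(x)=\phi_v(x+e_i/2)$ on one half of $Q$, so \eqref{const} gives $|e^{hB}(y_v-y_w)|\le Ce^{-S}$. Summing along paths in $U$, we get $|e^{hB}(y_v-y_w)|\le CJ^2e^{-S}\le1$ for all $v,w\in U$. Hence the apexes $(y_v,h_v)$ with $v\in U$ and $h_v<h+1$ are within $3$ of each other. The claim follows from \eqref{few}.

\emph{Step 2. There is a positive integer $H\le CLT$ such that $h_v\le H$ for all $v$, and $h_v\ge-2H$ for all but $K$ points $v$.}

By (T1), each $f_v(0,0)$ is within $CLT$ of $(0,0)$. By \eqref{near}, we can choose $H\ge1/b$ so that these points have height at most $H$ and lie in $\Cone(0,-H+1)$. Then $h_v\le H$. If $f_v(\Omega_R)$ is not contained in $\Cone(0,-H)$, it passes within $CL$ of $(0,-H)$, by Lemma \ref{exit}(1). By \eqref{few}, this happens for at most $K$ points $v$. For the others $|e^{-HB}y_v|\le1$, and so $h_v\ge-H-1/b$.

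\emph{Step 3.} For an integer $h$, let $r_h$ be the total number of rows and columns of the grid which contain a point with $h_v<h$. By Step 2, $r_{-2H}\le2K$ and $r_{H+1}=2J$. If $r_h<J$, the remaining lines include a row and a column, so their union is connected. Step 1 then gives $r_{h+1}\le r_h+2K$. Consequently $J\le2K(3H+2)$. This means that $e^{bT/2}\le e^{CL}T$, whence $T\le CL$.
\end{proof}

\subsection{Proof of Theorem \ref{tame}}

(1) We may assume that $R\ge CL$. For every normalised $L$-tame map on $\Omega_R$, the pair $(n,m)$ is $R$-flat. By Lemma \ref{iteration}(1), $(n,0)$ is $\kappa R$-flat. Proposition \ref{collapse} gives $\kappa R\le CL$.

(2) We may assume that $\Delta R\ge CL$. Put $\varepsilon=\min\{\varepsilon_0,\max_i(\nu_i/\mu_i)-1\}$. Since $M_n=N_n$, we have $\max_i(\nu_i-\mu_i)\ge M_n\Delta/n$. As $\Delta\le1$, it follows that $\varepsilon\ge\kappa\Delta$. Let $k$ be the least index with $\nu_k\ge(1+\varepsilon)\mu_k$.

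Consider any normalised $L$-tame map on $\Omega_R$. Lemma \ref{holder} with $t=R$ gives $\omega_j(ue_i)\le Ke^{-\nu_jR}$ for $0\le u\le e^{-\mu_iR}$. By \eqref{poincare},
$$E_{ij}\le Ke^{-(\nu_j-\mu_i)R}\le Ke^{-b\varepsilon R}\qquad(i\le k\le j).$$
So $(k,k-1)$ is $\kappa\Delta R$-flat. By minimality of $k$ and \eqref{eps},
$$N_{k-1}\le(1+\varepsilon_0)M_{k-1}\le\frac{M_k}{1+\varepsilon_0}.$$
Thus $s(k,k-1)\ge1+\varepsilon_0$, however small $\Delta$ is. By Lemma \ref{iteration}(2), $(n,0)$ is $\kappa\Delta R$-flat, and Proposition \ref{collapse} gives $\kappa\Delta R\le CL$. \qed

\subsection{Proof of Theorem \ref{main}}

Multiply $\nu$ by $M_n/N_n\in[b/a,a/b]$ and enlarge $[b,a]$ accordingly. This preserves $\Delta$ and changes $D_G$ by a bounded factor. So we may assume that $M_n=N_n$. Lemma \ref{radial} with $H=2M_n\Delta R/b$ gives the upper bound.

Since $\lambda\ge1$, it remains to show that $\lambda+c\ge\kappa\Delta R$. This is clear if $n=1$, when $\Delta=0$, and also if $R\le C(\lambda+c)$. Otherwise it follows from Lemma \ref{lifting} and Theorem \ref{tame}(2). \qed

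\subsection{Proof of Corollary \ref{regular}}

If $n=1$, then $\mu_1/\nu_1$ is admissible. Let $n\ge2$. After precomposing with a Borel projection onto a net, we may assume that the regular map is Borel. Condition (T3) on $\Omega_{2R}$ is automatic when $e^L\ge2R$. So for large $R$ the restriction to $\Omega_{2R}$ is $\log(2R)$-tame. By Theorem \ref{tame}(1), some number is admissible. The last assertion is Lemma \ref{equaldim}. \qed

\section{Construction of quasi-isometric embeddings}

\subsection{A random boundary map}

A \emph{$t$-box} is a product of intervals of lengths $e^{-\mu_it}$ in $\T^n$, or of lengths $e^{-\nu_jt}$ in $\R^m$. The moment computation below imitates the use of sectorial local nondeterminism for Brownian and fractional Brownian sheets \cite{KX,AWX}.

\begin{lemma}\label{random}
Suppose that $1$ is admissible, and let $R\ge2$. There is a continuous map $\phi:\T^n\to\R^m$ with $|\phi|\le C$ such that for every integer $t\in[0,R]$,
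\begin{enumerate}
\item the image of a $t$-box lies in a box with sides $CRe^{-\nu_jt}$;
\item the preimage of a $t$-box has measure at most $CR^{2n}e^{-M_nt}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p\ge1$ and $z\in2^{-p}\Z/\Z$, let $\chi_{p,z}(u)=\max\{0,1-2^pd(u,z)\}$ on the circle. Choose an integer $p_0\le CR$ with $2^{-p_0}\le e^{-aR}/4$. Put
$$\phi_j(x)=\sum_{i:\ \mu_i\ge\nu_j}\ \sum_{p=1}^{p_0}2^{-p\nu_j/\mu_i}\sum_z\xi_{ijpz}\,\chi_{p,z}(x_i),$$
where the $\xi_{ijpz}$ are independent and uniform in $[0,1]$. The inner sum is $2^p$-Lipschitz with values in $[0,1]$, so $|\phi|\le C$. On a $t$-box, the term with indices $i,p$ varies by at most
$$2^{-p\nu_j/\mu_i}\min\{1,2^pe^{-\mu_it}\}\le e^{-\nu_jt},$$
because $\nu_j/\mu_i\le1$. This gives (1).

Fix a $t$-box $\Pi\subset\R^m$ and points $x^1,\dots,x^{r-1},x\in\T^n$. Let $\delta_i$ be the distance from $x_i$ to $\{0,x_i^1,\dots,x_i^{r-1}\}$, and put
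$$u_i=\max\{0,\ t+\mu_i^{-1}\log\delta_i\},\qquad w_j=\max\{u_i:\ \mu_i\ge\nu_j\},$$
with $w_j=0$ if there is no such $i$. We claim that
\begin{equation}\label{major}
\sum_i\mu_iu_i\le\sum_j\nu_jw_j.
\end{equation}
Indeed, for $0<u<\max u_i$, let $\tau$ be the largest $\mu_i$ with $u_i>u$. Then
$$\sum_{u_i>u}\mu_i\le\sum_{\mu_i\le\tau}\mu_i\le\sum_{\nu_j\le\tau}\nu_j\le\sum_{w_j>u}\nu_j,$$
and we integrate over $u$.

For each $j$ with $w_j>0$, choose $i$ attaining the maximum, then $p$ with $\delta_i/4<2^{-p}\le\delta_i/2$, and then $z$ nearest to $x_i$. We have $p\le p_0$ because $\delta_i>e^{-\mu_it}$. The function $\chi_{p,z}$ is at least $1/2$ at $x_i$ and vanishes at $x_i^1,\dots,x_i^{r-1}$. So $\xi_{ijpz}$ affects neither $\phi(x^1),\dots,\phi(x^{r-1})$ nor the other coordinates of $\phi(x)$. It enters $\phi_j(x)$ with a factor at least $\kappa\delta_i^{\nu_j/\mu_i}=\kappa e^{\nu_j(w_j-t)}$. Condition on all the variables except the chosen ones. By \eqref{major}, the conditional probability that $\phi(x)\in\Pi$ is at most
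$$Ce^{-\sum\nu_jw_j}\le Ce^{-\sum\mu_iu_i}=C\prod_i\min\{1,e^{-\mu_it}/\delta_i\}.$$
The integral of this bound over $x$ is at most $C(rR)^ne^{-M_nt}$. By Fubini's theorem and induction on $r$,
$$\mathbb{E}\,|\phi^{-1}(\Pi)|^r\le\big(C(rR)^ne^{-M_nt}\big)^r.$$
Take $r=\lceil R\rceil$. By Markov's inequality, $|\phi^{-1}(\Pi)|>C_1R^{2n}e^{-M_nt}$ has probability at most $(C/C_1)^r$. For each integer $t\in[0,R]$, cover $\{|y|\le C\}$ by a grid of $t$-boxes. There are at most $e^{CR}$ boxes in all, so for large $C_1$ some choice of the $\xi_{ijpz}$ works for all of them. Any $t$-box meets at most $3^m$ boxes of the grid, and (2) follows.
\end{proof}

\subsection{Proof of Theorem \ref{alldim}}

If no number is admissible, then $n\ge2$, and the linear lower bound follows from Lemma \ref{lifting} and Theorem \ref{tame}(1).

Otherwise we rescale $\nu$ so that $1$ is admissible. Let $R$ be large and let $Y$ be $X_\nu$ or $Z_\nu$. It is enough to embed the $R$-ball of $Z_\mu$ into $Y$. Indeed, the $R$-ball of $X_\mu$ is isometric to a subset of the $CR$-ball of $Z_\mu$, and $X_\nu$ is homogeneous.

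\emph{Step 1.} Take $\phi$ from Lemma \ref{random}, applied with $3R$, and put $f(x,t)=(\phi(x),\max\{t,0\})\in Y$. If $(x,t)$ and $(x',t')$ are at distance at most $1$ and $t\le2R$, then $|\phi_j(x)-\phi_j(x')|\le CRe^{-\nu_j\max\{t,0\}}$. By \eqref{path}, their images are at distance at most $C\log R$. Geodesics between points of the $R$-ball stay in $\{t\le2R\}$, so on this ball
\begin{equation}\label{lip}
d(f(p),f(q))\le C\log R\cdot(d(p,q)+1).
\end{equation}

Let $P$ be a maximal $1$-separated subset of the ball containing the base point. We claim that a unit ball of $Y$ contains $f(p)$ for at most $R^C$ points $p\in P$. Since $|\phi|\le C$, only boundedly many lifts of a unit ball of $Z_\nu$ matter, so we may take $Y=X_\nu$. At most $CR$ points of $P$ have height at most $1$. The other points in question have heights within $3$ of one integer $t\in[0,R]$. Cover $\T^n$ by $t$-boxes with bounded overlap. Each box lies under at most $C$ of these points. By Lemma \ref{random}(1), all the boxes which lie under one of them are mapped into one union of $CR^m$ $t$-boxes. By Lemma \ref{random}(2), there are at most $CR^{m+2n}$ such boxes. This proves the claim.

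\emph{Step 2.} We separate the images by means of the marriage theorem, as Whyte \cite{Whyte} does for non-amenable spaces. Let $\rho=\sqrt R$, and let $P'$ be a maximal $\rho$-separated subset of $Y$ containing the base point.

For $W\subset P$, let $U$ be the union of the unit balls centred on $f(W)$. The centres have non-negative height, so each ball has volume at least $\kappa$. By Step 1, $U$ has volume at least $\kappa R^{-C}\#W$. Raising $U$ by $C_1\rho$ multiplies its volume by $e^{C_1N_m\rho}$. The raised set is covered by $\rho$-balls, of volume at most $e^{C\rho}$, centred at points of $P'$ within $(C_1+2)\rho$ of $f(W)$. For large $C_1$ there are therefore at least $\#W$ such points. By Hall's theorem there is an injection $\iota:P\to P'$ within $C\rho$ of $f$. Since $f$ sends the base point within $C$ of the base point, we can change at most two values of $\iota$ so that it also respects base points.

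Let $F$ be a nearest point projection to $P$ followed by $\iota$. By \eqref{lip},
$$d(F(p),F(q))\le C\log R\cdot d(p,q)+C\rho.$$
If $d(p,q)>2$, then $p$ and $q$ have different projections, and $d(F(p),F(q))\ge\rho\ge d(p,q)/(2\rho)$. So $F$ is a $(C\sqrt R,C\sqrt R)$-quasi-isometric embedding. \qed

\section{Unipotent parts and logarithmic growth}

\subsection{Choice of a foliation}\label{choice}

Suppose that $\mu=\nu$ and that $A$ and $B$ are not conjugate. In particular $n\ge2$. There is an eigenspace $V_\alpha$ of $\diag(\mu)$, with eigenvalue $\alpha$, on which the restrictions $A_\alpha$ of $A'$ and $B_\alpha$ of $B'$ are not conjugate. So $A_\alpha^r$ and $B_\alpha^r$ have different ranks for some $r$. If $A_\alpha^r$ has the larger rank, let $V$ and $W$ be the images of $A_\alpha^r$ and $B_\alpha^r$. Otherwise let them be the kernels. In both cases $\dim W<\dim V$, and for a linear map $\Lambda$ of $V_\alpha$,
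\begin{equation}\label{intertwine}
B_\alpha\Lambda=\Lambda A_\alpha\quad\Longrightarrow\quad\Lambda V\subset W.
\end{equation}
We make orthogonal changes of coordinates in $V_\alpha$, one in the source and one in the target, so that $V$ and $W$ are spanned by the first basis vectors of $V_\alpha$. This respects the conventions of Section \ref{basic}. With $k_0=\#\{i:\mu_i<\alpha\}$, put $k=k_0+\dim V$ and $l=k_0+\dim W$.

\begin{lemma}\label{jordan}
If $\log R\ge CL$, then $(k,l)$ is $\kappa\log R$-flat for every normalised $L$-tame map on $\Omega_R$.
\end{lemma}

\begin{proof}
Let $i\le k$ and $j>l$, so that $\mu_i\le\alpha\le\nu_j$. It is enough to show that $E_{ij}\le KR^{-\kappa}$. If $\mu_i<\nu_j$, this follows from Proposition \ref{propagation} for the pair $(n,n)$ and $S=R$. Otherwise $e_i\in V$, and $e_j\in V_\alpha$ is orthogonal to $W$.

Put $\varepsilon=R^{-1/(n+2)}$ and $Q'=[2\varepsilon,1-2\varepsilon]^n$. Extend $\phi$ by zero, and let $\Phi$ be its convolution with a standard smooth kernel supported in $\varepsilon\BB$. The kernel is at most $C\varepsilon^{-n}$, and $|D^2\Phi|\le C\varepsilon^{-2}$. Lemma \ref{holder} with $t=a^{-1}\log(1/\varepsilon)$, together with \eqref{ab}, gives
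\begin{equation}\label{approx}
\|\Phi-\phi\|_{L^1(Q')}\le K\varepsilon^{b/a}.
\end{equation}

Fix $x\in Q'$. Let $0\le t\le R$, let $u\in V_\alpha$ with $|u|=\varepsilon$, and put $z=e^{-tA}u$. By Lemma \ref{holder},
$$|e^{tB}(\Phi(x+z)-\Phi(x))|\le K\varepsilon^{-n}.$$
We project orthogonally to $V_\alpha$, which commutes with $B$, and expand $\Phi$ to first order. The remainder contributes at most $C(1+t)^Ce^{\alpha t}\varepsilon^{-2}|z|^2\le C(1+t)^Ce^{-\alpha t}\le C$. So the block $\Lambda:V_\alpha\to V_\alpha$ of $D\Phi(x)$ satisfies
$$\|e^{tB_\alpha}\Lambda e^{-tA_\alpha}\|\le K\varepsilon^{-n-1}\qquad(0\le t\le R).$$
This matrix is a polynomial in $t$ of degree at most $2n$. Rescale $[0,R]$ to $[0,1]$ and use the equivalence of norms on such polynomials. For the derivative at $0$ we obtain
$$\|B_\alpha\Lambda-\Lambda A_\alpha\|\le K\varepsilon^{-n-1}/R=K\varepsilon.$$
By \eqref{intertwine}, the linear form $\Lambda\mapsto\langle\Lambda e_i,e_j\rangle$ vanishes on the kernel of $\Lambda\mapsto B_\alpha\Lambda-\Lambda A_\alpha$, so it factors through this map. Hence $|\partial_i\Phi_j|\le K\varepsilon$ on $Q'$. With \eqref{approx} and $|Q\setminus Q'|\le C\varepsilon$, this gives $E_{ij}\le K\varepsilon^{b/a}$.
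\end{proof}

\subsection{Proof of Theorem \ref{types}}

If $A$ is conjugate to a multiple of $B$, the spaces are bi-Lipschitz equivalent. If $\mu$ and $\nu$ are not proportional, then $n\ge2$ and no number is admissible, by Lemma \ref{equaldim}. Lemma \ref{lifting} and Theorem \ref{tame}(1) then give linear growth.

In the remaining case we rescale $B$ so that $\mu=\nu$, and we choose coordinates as in Section \ref{choice}. The matrix $e^{tB}e^{-tA}=e^{tB'}e^{-tA'}$ and its inverse are polynomials in $t$. So Lemma \ref{radial} gives $D_G\le C\log R$.

By Lemma \ref{lifting}, it remains to show that $L\ge\kappa\log R$ whenever there is an $L$-tame map on $\Omega_{2R}$. We may assume that $\log R\ge CL$. Since $l<k$, we have $s(k,l)>1$, and by Lemma \ref{equaldim} no $s>1$ is admissible. By Lemmas \ref{jordan} and \ref{iteration}(1), $(n,0)$ is $\kappa\log R$-flat for every normalised $L$-tame map on $\Omega_R$. Proposition \ref{collapse} concludes the proof. \qed

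\begin{remark}
Theorem \ref{types} covers all Heintze groups $\R^n\rtimes\R$. If the eigenvalues of $A$ only have positive real parts, write $A=A_0+A_1$ with commuting summands, where $A_0$ has real eigenvalues and $e^{tA_1}$ is bounded. Then the identity $X_A\to X_{A_0}$ is bi-Lipschitz.
\end{remark}

\section{Examples}

\subsection{Unipotent locally homogeneous space}

Let $A$ be the $2\times2$ identity matrix, let $B=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and let both lattices be $\Z^2$. This is the pair for which \cite{Shchur} obtains the bound $O(\log R)$. Lemmas \ref{radial} and \ref{lifting} apply to quotients, so the proof of Theorem \ref{types} gives
$$D_G(Z_A,Z_B)(R)\asymp D_G(Z_B,Z_A)(R)\asymp\log R.$$

\subsection{Real hyperbolic spaces}

Take $\nu=(1,\dots,1)$ in Theorem \ref{alldim}. The growth from $X_\mu$ to $\HH^{m+1}$ is sublinear exactly when $m\ge M_n/\mu_1$.

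Now take $\mu=(1,\dots,1)$. The growth from $\HH^{n+1}$ to $X_\nu$ is sublinear exactly when $N_l\ge n\nu_l$ for some $l\ge1$. This fails for $n=2$ and $\nu=(1,2,4,\dots,2^{m-1})$. So, however large $m$ is, balls of $\HH^3$ need linear distortion in this space, and $\HH^3$ has no coarse embedding into it.

\medskip

In equal dimensions the order of growth is completely determined by Theorems \ref{main} and \ref{types}. For $m>n$ we have not determined it in the sublinear case.

\begin{question}
Suppose that $m>n$ and that some number is admissible. Is $D_G(X_\mu,X_\nu)(R)$ always $O(\log R)$?
\end{question}

\end{document}
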